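\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\CC{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\relint}{\operatorname{relint}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\Cay}{\operatorname{Cay}}

\title[Spread-out simplices and nested tilings of $n\Delta_{d-1}$]
{Every spread-out system of simplices is realizable by a nested tiling of a dilated simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{spread-out simplices conjecture} of Ardila and Billey predicts that $n$ unit simplices in $n\Delta_{d-1}$ can be completed to a fine mixed subdivision whenever no subsimplex of size $k$ contains more than $k$ of them. We prove, for all $n$ and $d$, that they can be completed to a tiling with the same kind of tiles, not necessarily meeting face to face.

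Our tilings are \emph{nested}: they arise by taking a mixed subdivision, subdividing each cell independently, and repeating. We also prove that the simplices of every such tiling are spread-out. Hence nested tilings describe exactly the bases of the matroid of lines in a generic arrangement of flags.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Triangulations of a product of two simplices $\Delta_{n-1}\times\Delta_{d-1}$ can be drawn as \emph{fine mixed subdivisions} of the dilated simplex $n\Delta_{d-1}$; see~\cite{Santos05} and~\cite[Section 6.2]{dLRaSa10}. These are face-to-face tilings by certain products of simplices, the \emph{fine cells}. Exactly $n$ of the tiles are translates of $\Delta_{d-1}$, and we call them \emph{unit simplices}. When $d=3$, the other tiles are lozenges.

Ardila and Billey~\cite{ArBi07} asked where the unit simplices can be. A system of unit simplices is \emph{spread-out} if, for every $k$, no translate of $k\Delta_{d-1}$ contains more than $k$ of them. They showed that the spread-out systems of $n$ simplices are the bases of the matroid of lines cut out by $d$ generic flags in $\CC^n$, and they answered their question in the plane:

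\begin{theorem}[Ardila and Billey~{\cite[Theorem 6.2]{ArBi07}}]
\label{thm:plane}
The complement of $n$ unit triangles in $n\Delta_2$ can be tiled with lozenges if and only if the triangles are spread-out.
\end{theorem}

For general $d$ they proved that the unit simplices of a fine mixed subdivision are spread-out~\cite[Proposition 8.2]{ArBi07}. The converse is their \emph{spread-out simplices conjecture}~\cite[Conjecture 7.1]{ArBi07}. Two natural routes to it are known to fail. Regular subdivisions do not suffice, even for $d=3$~\cite[Section 8]{ArCe13}. The approach of Ardila and Ceballos~\cite{ArCe13} through acyclic systems of permutations was blocked by a counter-example of Santos~\cite{Santos13}, and Oh~\cite{Oh25} later found a smaller one. The positive results for $d\ge 4$ that we know of concern special systems, such as those in which one coordinate takes all possible values~\cite{Santos13}, or those in $n\Delta_3$ that project to a spread-out system in the plane~\cite{LiYa22}.

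Our main result extends Theorem~\ref{thm:plane} to every dimension. A \emph{nested tiling} of $n\Delta_{d-1}$ is obtained by taking a mixed subdivision, then a mixed subdivision of each of its cells, and so on, \emph{without asking the choices in adjacent cells to agree on their common wall}. It is \emph{fine} if all its tiles are fine cells, and \emph{regularly nested} if every step is a regular subdivision.

\begin{theorem}
\label{thm:main}
Let $n\ge1$ and $d\ge 2$. For a system of $n$ unit simplices in $n\Delta_{d-1}$, the following conditions are equivalent:
\begin{enumerate}
\item It is spread-out.
\item It is the system of unit simplices of a fine nested tiling of $n\Delta_{d-1}$.
\item It is the system of unit simplices of a fine regularly nested tiling of $n\Delta_{d-1}$.
\end{enumerate}
In particular, the complement of every spread-out system can be tiled with fine cells.
\end{theorem}

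The same holds for simplices of arbitrary integer sizes adding up to $n$ (Theorem~\ref{thm:holes}). Every fine mixed subdivision is a nested tiling, and for $d=3$ the two notions give the same pictures. So Theorem~\ref{thm:main} contains both Theorem~\ref{thm:plane} and~\cite[Proposition 8.2]{ArBi07}. For $d\ge4$ a nested tiling need not be face to face, and we do \emph{not} claim the conjecture in its original form. What we show is that the spread-out condition is necessary and sufficient once cells may be refined independently.

\medskip

The planar theorem is a statement about perfect matchings. Our proof is instead topological. A regular subdivision is dual to an arrangement of tropical hyperplanes, and the position of the $i$-th simplex records where the $i$-th apex lies relative to the other hyperplanes. Brouwer's theorem puts all apices in their required regions simultaneously, but several apices may coincide. We therefore bend the hyperplanes slightly and generically. The spread-out inequality implies that a group of coinciding apices satisfies more incidences than it has degrees of freedom, so coincidences no longer occur. As the bending tends to zero, the apices gather in clusters inside clusters, and these give the nested tiling.

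Section~\ref{sec:prelim} sets up mixed subdivisions and nested tilings. Necessity is proved in Section~\ref{sec:necessity}, and sufficiency in Sections~\ref{sec:limit} to~\ref{sec:generic}.

\section{Preliminaries}
\label{sec:prelim}

We fix $d\ge2$ and abbreviate $\Delta:=\Delta_{d-1}=\conv\{e_1,\dots,e_d\}$. For non-empty $K\subseteq[d]$, let $\Delta(K):=\conv\{e_k:k\in K\}$. The coordinates of $x\in\R^d$ are written $x(k)$, and $x(S):=\sum_{k\in S}x(k)$. Given vectors $v_i$ and a non-empty set $I$ of indices, $v_I$ denotes the coordinatewise minimum of $\{v_i:i\in I\}$.

\subsection{Cells and mixed subdivisions}
\label{sec:cells}

A \emph{cell} is an $n$-tuple $P=(P_1,\dots,P_n)$ of non-empty subsets of $[d]$ whose Minkowski sum $\Delta(P_1)+\dots+\Delta(P_n)$ has dimension $d-1$. We use the same letter for the tuple and the sum. The cell is \emph{fine} if $\sum_j(|P_j|-1)=d-1$. An index $j$ is \emph{full} in $P$ if $P_j=[d]$, and $F(P)$ is the set of full indices. A fine cell has at most one full index. If it has one, it is a \emph{unit simplex} $v+\Delta$, and we call $v$ its \emph{position}. Otherwise it is a product of two or more simplices of positive dimension.

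The \emph{Cayley polytope} of $P$ is
\[
\Cay(P):=\conv\{(e_j,e_k): j\in[n],\ k\in P_j\}\subseteq\Delta_{n-1}\times\Delta_{d-1}.
\]
A \emph{mixed subdivision} of $P$ is a set of cells whose Cayley polytopes are the maximal polytopes in a polyhedral subdivision of $\Cay(P)$. Their Minkowski sums then tile $P$ face to face. This is the Cayley trick~\cite{HuRaSa00,Santos05}.

\begin{lemma}
\label{lemma:exchange}
In every mixed subdivision of a cell $P$:
\begin{enumerate}
\item If $Q$ and $R$ are cells, $i\in F(R)$, and $Q_i\cap R_j\ne\emptyset$, then $Q_j=Q_i\cap R_j$.
\item Each $i\in F(P)$ is full in exactly one cell.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k\in Q_i\cap R_j$ and $l\in Q_j$. The segment from $(e_i,e_k)$ to $(e_j,e_l)$ lies in $\Cay(Q)$, and the segment from $(e_i,e_l)$ to $(e_j,e_k)$ lies in $\Cay(R)$. They have the same midpoint. Since $\Cay(Q)\cap\Cay(R)$ is a face of both polytopes, it contains the four endpoints. Thus $k\in Q_j$ and $l\in Q_i\cap R_j$, which proves (1).

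For (2), a cell whose Cayley polytope contains the barycenter of $\{e_i\}\times\Delta$ has $i$ as a full index. If $i$ is full in both $Q$ and $R$, then (1) gives $Q_j=R_j$ for every $j$.
\end{proof}

\subsection{Regular subdivisions and tropical hyperplanes}
\label{sec:regular}

Let $H:=\R^d/\R(1,\dots,1)$, with the norm
\[
\|y\|:=\max_k y(k)-\min_k y(k).
\]
When a representative is needed we take the one with coordinate sum zero. On $H^n$ we use the norm $\|q\|:=\max_j\|q_j\|$. For $y\in H$ and non-empty $K\subseteq[d]$, put
\[
\tp_K(y):=\{k\in K: y(k)\ge y(l)\text{ for all }l\in K\},\qquad \tp(y):=\tp_{[d]}(y).
\]

Let $P$ be a cell and let $q=(q_1,\dots,q_n)\in H^n$. For each $y\in H$ consider the tuple
\[
P(q,y):=\bigl(\tp_{P_1}(y-q_1),\dots,\tp_{P_n}(y-q_n)\bigr).
\]
Those tuples that are cells form the \emph{regular mixed subdivision} of $P$ with \emph{heights} $q$. Indeed, they are the lower facets obtained by lifting each vertex $(e_j,e_k)$ of $\Cay(P)$ to height $q_j(k)$. For generic $q$ all the cells are fine. The cell in which $i\in F(P)$ is full is $P(q,q_i)$.

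When $P=n\Delta$, we may think of $q_j$ as the apex of a tropical hyperplane whose $k$-th sector is $\{y:k\in\tp(y-q_j)\}$; see~\cite{DeSt04,ArDe09}. If the subdivision is fine, the position of its $i$-th unit simplex is given by
\begin{equation}
\label{eq:position}
v_i(k)=\#\{j\ne i:\tp(q_i-q_j)=\{k\}\}.
\end{equation}

\begin{example}[A system with no regular realization]
\label{ex:skew}
The positions
\[
v_1=(2,1,0,0),\quad v_2=(1,2,0,0),\quad v_3=(0,0,2,1),\quad v_4=(0,0,1,2)
\]
are spread-out in $4\Delta_3$. Suppose that~\eqref{eq:position} holds for some $q$. The relation $\tp(q_i-q_j)=\{k\}$ is transitive, so it implies $v_i(k)>v_j(k)$. This forces $\tp(q_1-q_2)=\{1\}$ and $\tp(q_2-q_1)=\{2\}$. Hence $\|q_1-q_2\|=\ell(q_1)-\ell(q_2)$, where $\ell(y):=y(1)-y(2)$. It also follows from~\eqref{eq:position} that $\ell(q_1)$ and $\ell(q_2)$ both lie strictly between $\ell(q_3)$ and $\ell(q_4)$. So $\|q_1-q_2\|<\|q_3-q_4\|$. By symmetry the opposite inequality holds too, a contradiction.
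\end{example}

\subsection{Nested tilings}
\label{sec:nested}

\begin{definition}
A \emph{nested tiling} of a cell $P$ is a set of cells obtained from $\{P\}$ by finitely many steps, each of which replaces one cell with the cells in a mixed subdivision of it. It is \emph{regularly nested} if all these subdivisions are regular, and \emph{fine} if all its cells are fine.
\end{definition}

By Lemma~\ref{lemma:exchange}(2), a fine nested tiling of $P$ has exactly one unit simplex for each $i\in F(P)$. Regularly nested tilings are a variant of the \emph{recursively regular subdivisions} of Jaume and Rote~\cite{JaRo16}, who require the final result to be face to face.

\begin{example}[Example~\ref{ex:skew} continued]
The heights $q_1=q_2=(1,1,0,0)$ and $q_3=q_4=0$ cut $4\Delta_3$ into the two cells $2\Delta+2\Delta(\{1,2\})$ and $2\Delta(\{3,4\})+2\Delta$. Subdivide the first using a small generic perturbation of $q_1=-q_2=(1,-1,0,0)$ and $q_3=-q_4=(2,-2,0,0)$. Its unit simplices are then at $v_1$ and $v_2$. Treating the second cell symmetrically gives a regularly nested tiling with the four required simplices.
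\end{example}

\begin{example}[A nested tiling that is not face to face]
The heights $q_1=q_2=0$ and $q_3=-e_4$ cut $3\Delta_3$ into two cells, separated by the triangle $2\Delta(\{1,2,3\})+e_4$. Subdivide one cell with $q_1-q_2=(1,2,3,4)$ and the other with $q_1-q_2=(2,1,3,4)$, taking $q_3$ generic. The triangle gets its lozenge in different corners from the two sides.
\end{example}

We will prove the theorem for simplices of any size, as considered for $d=3$ in~\cite{YaYu24}.

\begin{definition}
A \emph{system of holes} in $n\Delta$ is a list of simplices $T_i=v_i+r_i\Delta\subseteq n\Delta$, $i\in[m]$, where $v_i\in\Z^d_{\ge0}$ and the $r_i$ are positive integers with sum $n$. It is \emph{spread-out} if
\begin{equation}
\label{eq:spread}
v_I([d])\le n-\sum_{i\in I}r_i\qquad\text{for every non-empty }I\subseteq[m].
\end{equation}
\end{definition}

The smallest positive homothet of $\Delta$ containing the holes indexed by $I$ has size $n-v_I([d])$. So, when all $r_i$ equal $1$, this is the condition in the introduction.

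\section{The Spread-out Simplices Conjecture is true for nested tilings}

Theorem~\ref{thm:main} is the case $r_1=\dots=r_m=1$ of the following statement.

\begin{theorem}
\label{thm:holes}
A system of holes $T_1,\dots,T_m$ in $n\Delta_{d-1}$ is spread-out if and only if there is a nested tiling of $n\Delta_{d-1}$ in which the $T_i$ are distinct tiles and all other tiles are fine. In that case the tiling can be chosen regularly nested.
\end{theorem}

\subsection{The simplices of a nested tiling are spread-out}
\label{sec:necessity}

To argue by induction we need a version of the condition for an arbitrary cell. For $I\subseteq[n]$ and $S\subseteq[d]$ let
\[
N(P,I,S):=\#\{j\notin I: P_j\cap S\ne\emptyset\}.
\]
We say that vectors $(v_i)_{i\in F(P)}$ are \emph{spread-out in $P$} if $v_I(S)\le N(P,I,S)$ for every non-empty $I\subseteq F(P)$ and every $S\subseteq[d]$.

\begin{lemma}
\label{lemma:glue}
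Consider a mixed subdivision of $P$ and vectors $(v_i)_{i\in F(P)}$. If $(v_i)_{i\in F(Q)}$ is spread-out in $Q$ for every cell $Q$ of the subdivision, then $(v_i)_{i\in F(P)}$ is spread-out in $P$.
\end{lemma}

\begin{proof}
Fix $I$, and let $Q^i$ be the cell in which $i$ is full. Since $Q^i_j\subseteq P_j$, it is enough to prove
\begin{equation}
\label{eq:claim}
v_I(S)\le N(Q^i,I,S)\qquad\text{for all }i\in I\text{ and }S\subseteq[d].
\end{equation}
We use induction on $|S|$ and, for fixed $S$, on the size of $D_i:=\{j:S\subseteq Q^i_j\}$. The claim is trivial for $S=\emptyset$, so let $S\ne\emptyset$. Put $A:=I\cap F(Q^i)$.

Suppose first that $S\subseteq Q^i_h$ for some $h\in I\setminus A$. Lemma~\ref{lemma:exchange}(1) gives $Q^h_j\cap S\subseteq Q^i_j$ for every $j$. Hence $N(Q^h,I,S)\le N(Q^i,I,S)$ and $D_h\subseteq D_i$. We have $i\in D_i$. If also $i\in D_h$, the same lemma would give $[d]=Q^i_i=Q^i_h\cap Q^h_i$, contrary to $h\notin A$. So $D_h$ is smaller than $D_i$, and~\eqref{eq:claim} for $i$ follows from~\eqref{eq:claim} for $h$.

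Now suppose that there is no such $h$. Write $I\setminus A=\{h_1,\dots,h_r\}$, possibly with $r=0$. Split $S$ into the sets
\[
S_t:=(S\cap Q^i_{h_t})\setminus(Q^i_{h_1}\cup\dots\cup Q^i_{h_{t-1}}),\qquad 1\le t\le r,
\]
and a remainder $S_{r+1}$. For $t\le r$ we have $S_t\ne S$, so by induction
\[
v_I(S_t)\le|J_t|,\qquad\text{where }J_t:=\{j\notin I:Q^{h_t}_j\cap S_t\ne\emptyset\}.
\]
No set $Q^i_{h_t}$ meets $S_{r+1}$, so the hypothesis on $Q^i$ gives
\[
v_I(S_{r+1})\le v_A(S_{r+1})\le|J_{r+1}|,\qquad\text{where }J_{r+1}:=\{j\notin I:Q^i_j\cap S_{r+1}\ne\emptyset\}.
\]
If $j\in J_t$ with $t\le r$, then $Q^i_j=Q^i_{h_t}\cap Q^{h_t}_j$ by Lemma~\ref{lemma:exchange}(1). This set meets $S_t$ and misses $S_u$ for all $u>t$. Therefore $J_1,\dots,J_{r+1}$ are disjoint, and all their elements are counted by $N(Q^i,I,S)$. Adding the $r+1$ inequalities proves~\eqref{eq:claim}.
\end{proof}

\begin{proposition}
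\label{prop:necessity}
If the holes of a system are distinct tiles of a nested tiling of $n\Delta$, then the system is spread-out.
\end{proposition}

\begin{proof}
The position of a unit simplex is spread-out in that simplex. By Lemma~\ref{lemma:glue} and induction on the number of steps, the positions in any fine nested tiling of a cell $P$ are spread-out in $P$. Taking $P=n\Delta$ and $S=[d]$ shows that a translate of $k\Delta$ contains at most $k$ unit simplices of such a tiling.

Now refine each tile of the given tiling by a fine mixed subdivision. Every Minkowski summand of a simplex is a point or a homothet of it, so the tile $T_i$ has $r_i$ full indices and receives $r_i$ unit simplices. The simplex of size $n-v_I([d])$ enclosing the holes indexed by $I$ thus contains at least $\sum_{i\in I}r_i$ unit simplices. This gives~\eqref{eq:spread}.
\end{proof}

\subsection{From approximate realizations to nested tilings}
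\label{sec:limit}

By Example~\ref{ex:skew}, there may be no single choice of heights that works for all the holes. We let each hole have its own heights, and ask nearby holes to have very close ones.

Let $P$ be a cell. By \emph{hole data} for $P$ we mean a partition of $F(P)$ into non-empty blocks $B_i$, $i\in M$, together with vectors $v_i\in\Z^d$. The corresponding holes are $T_i:=v_i+|B_i|\Delta$.

\begin{definition}
\label{defi:approx}
An \emph{$\varepsilon$-realization} of the hole data consists of a point $p_i\in H$ and heights $q^i\in H^n$ for each $i\in M$, such that:
\begin{enumerate}
\item[(R1)] $q^i_j=p_i$ for all $j\in B_i$, and
$v_i\in\sum_{j\notin B_i}\Delta\bigl(\tp_{P_j}(p_i-q^i_j)\bigr)$.
\item[(R2)] $\|q^i-q^h\|<\varepsilon\|p_i-p_h\|$ for all distinct $i,h\in M$.
\end{enumerate}
\end{definition}

The inequality in (R2) is strict, so the points $p_i$ must be distinct. The next proof rescales colliding points repeatedly, as in the compactification of configuration spaces by Fulton and MacPherson~\cite{FuMa94}.

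\begin{proposition}
\label{prop:limit}
If hole data for $P$ have an $\varepsilon$-realization for every $\varepsilon>0$, then $P$ has a regularly nested tiling in which the holes are distinct tiles and all other tiles are fine.
\end{proposition}

\begin{proof}
We use induction on $\sum_j|P_j|$. If $M=\emptyset$, take any fine regular subdivision.

Suppose $M=\{i\}$. By (R1), $v_i$ is a lattice point of $\sum_{j\notin B_i}\Delta(P_j)$. By integrality of bipartite transportation problems, $v_i=\sum_{j\notin B_i}e_{k_j}$ with $k_j\in P_j$. Take $q_j=0$ for $j\in B_i$ and $q_j=-e_{k_j}$ otherwise. Then $P(q,0)=T_i$, and we give each of the other cells a fine regular subdivision.

Suppose $|M|\ge2$. Let $Z\subseteq H^n$ be the linear subspace of heights that do not subdivide $P$. That is, $z\in Z$ if there is a $y\in H$ such that $y-z_j$ is constant on $P_j$ for every $j$. In that case $z_j=y$ for all $j\in F(P)$. Conditions (R1) and (R2) are preserved if we subtract $z$ from every $q^i$ and $y$ from every $p_i$. They are also preserved if we multiply all points and heights by one positive number.

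Fix $a\in M$ and take an $\varepsilon$-realization with $\varepsilon\le1/4$. Let $\rho$ be the distance from $q^a$ to $Z$. Subtracting a nearest point of $Z$, we may assume $\|q^a\|=\rho$. Let $\delta:=\max_{i,h}\|p_i-p_h\|>0$. Then
\[
\|p_i\|\le\|q^i\|\le\rho+\varepsilon\delta\qquad\text{for all }i\in M.
\]
So $\delta\le2\rho+2\varepsilon\delta$, which gives $\delta\le4\rho$. In particular $\rho>0$, and we rescale to $\rho=1$. Now $\|q^i-q^a\|\le4\varepsilon$ for all $i$.

Let $\varepsilon\to0$ along a sequence for which $q^a$ converges, say to $q$. Then every $q^i$ converges to $q$, and $p_i$ converges to the common value $\bar p_i$ of the $q_j$ with $j\in B_i$. The limit $q$ is at distance $1$ from $Z$. Hence every cell $Q=P(q,y)$ of the regular subdivision with heights $q$ has $\sum_j|Q_j|<\sum_j|P_j|$.

The set $F(Q)$ is the union of the blocks $B_i$ with $\bar p_i=y$. So each cell inherits hole data, and each $i\in M$ goes to exactly one cell. Suppose that $i$ goes to $Q$. Then $p_i-q^i_j$ converges to $y-q_j$, so for all sufficiently late terms of the sequence
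\[
\tp_{P_j}(p_i-q^i_j)\subseteq\tp_{P_j}(y-q_j)=Q_j.
\]
This implies $\tp_{P_j}(p_i-q^i_j)=\tp_{Q_j}(p_i-q^i_j)$. Thus the same $p_i$ and $q^i$, for those $i$ that go to $Q$, form an $\varepsilon$-realization of the hole data of $Q$. The inductive hypothesis applies to every cell $Q$, and the union of the resulting tilings is the tiling we want.
\end{proof}

\subsection{Bent hyperplanes and a fixed point}
\label{sec:fixed}

Fix a spread-out system of holes $T_i=v_i+r_i\Delta$, $i\in[m]$, and a partition of $[n]$ into blocks $B_i$ of sizes $r_i$. These are hole data for $n\Delta$. We write $o(j):=i$ when $j\in B_i$. Our task is to find $\varepsilon$-realizations, and we look for them in the polytope
\[
\Omega:=\{y\in H:\|y\|\le1\}=\{y\in H:y(k)-y(l)\le1\text{ for all }k,l\}.
\]

For $q\in\Omega^n$ and $i\in[m]$, consider the convex function
\[
f_{i,q}(y):=\sum_{j\notin B_i}\max_k\bigl(y(k)-q_j(k)\bigr)-\langle v_i,y\rangle,\qquad y\in\R^d.
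\]
It descends to $H$ because $v_i([d])=n-r_i$. Its subdifferential at $y$ is $\sum_{j\notin B_i}\Delta(\tp(y-q_j))-v_i$. Therefore
\begin{equation}
\label{eq:minimizer}
y\text{ minimizes }f_{i,q}\text{ on }H\iff v_i\in\sum_{j\notin B_i}\Delta\bigl(\tp(y-q_j)\bigr).
\end{equation}
Let $C_i(q)$ be the set of points of $\Omega$ with this property.

\begin{lemma}
\label{lemma:nonempty}
The set $C_i(q)$ is non-empty for every $q\in\Omega^n$.
\end{lemma}

\begin{proof}
Given $y$, choose $l\in\tp(y)$ and put $y'(k):=\max\{y(k),y(l)-1\}$. Then $y'\in\Omega$. If the coordinate $k$ has been raised, then for each $j$
\[
y'(k)-q_j(k)=y(l)-1-q_j(k)\le y(l)-q_j(l).
\]
So none of the maxima in $f_{i,q}$ changes. Since $v_i\ge0$, we get $f_{i,q}(y')\le f_{i,q}(y)$. Hence a minimizer on the compact set $\Omega$ is a minimizer on $H$.
\end{proof}

We need to choose a point of $C_i(q)$ continuously. It is important that the point lie in the relative interior, and that we keep some freedom in the choice.

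\begin{lemma}
\label{lemma:selection}
For each $i$ there are an open simplex $\Lambda_i$ and a continuous semialgebraic map $c_i:\Omega^n\times\Lambda_i\to\Omega$ with the following property. For every $q$, the map $c_i(q,\cdot)$ is affine and its image is $\relint C_i(q)$.
\end{lemma}

\begin{proof}
The minimum $\mu(q)$ of $f_{i,q}$ on $\Omega$ is continuous in $q$. The polytope $C_i(q)$ is defined by the inequalities of $\Omega$ together with
\[
\sum_{j\notin B_i}y(\kappa(j))-\langle v_i,y\rangle\le\mu(q)+\sum_{j\notin B_i}q_j(\kappa(j))
\qquad\text{for all }\kappa:[n]\setminus B_i\to[d].
\]
The left-hand sides of all these inequalities form a finite set $\mathcal A\subset H^*$ that does not depend on $q$. Hoffman's bound~\cite{Ho52} says that, for fixed left-hand sides, the distance from a point to a non-empty polyhedron is at most a constant times the largest violation of its inequalities. So $C_i(q)$ is continuous in $q$ for the Hausdorff metric.

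Consider the arrangement of all linear hyperplanes of $H^*$ spanned by subsets of $\mathcal A$. Choose functionals $\phi_1,\dots,\phi_s$, one in each open chamber. The functionals that are constant on a given edge of $C_i(q)$ form a hyperplane of this arrangement. So each $\phi_u$ has a unique maximizer $x_u(q)$ on $C_i(q)$, and by uniqueness $x_u(q)$ is continuous in $q$. The normal cone at a vertex of $C_i(q)$ is full-dimensional and generated by elements of $\mathcal A$, so it contains a chamber. Thus every vertex occurs among the $x_u(q)$.

Let $\Lambda_i:=\{\lambda\in\R^s_{>0}:\sum_u\lambda(u)=1\}$ and $c_i(q,\lambda):=\sum_u\lambda(u)x_u(q)$. This has the stated image, and it is semialgebraic by the Tarski--Seidenberg theorem.
\end{proof}

We now bend the hyperplanes. Consider the vector space of tuples $\eta=(\eta_1,\dots,\eta_n)$ of polynomial maps $H\to H$ of degree at most $m$. Let $E$ be an open box around its origin, small enough that each $\eta_j$ maps $\Omega$ into $\Omega$ and is $1$-Lipschitz on $\Omega$. Fix $0<\theta<1/2$. For $\eta\in E$ and $p=(p_1,\dots,p_m)\in\Omega^m$, define heights $q^i$ by
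\begin{equation}
\label{eq:bend}
q^i_j:=p_{o(j)}+\theta\,\|p_i-p_{o(j)}\|\,\bigl(\eta_j(p_i)-p_{o(j)}\bigr).
\end{equation}
Informally, the $j$-th hyperplane has its apex at $p_{o(j)}$, but seen from $p_i$ the apex appears to be at $q^i_j$. Each $q^i_j$ is a convex combination of $p_{o(j)}$ and $\eta_j(p_i)$, so $q^i\in\Omega^n$. With $x=p_{o(j)}$ we have
\[
q^i_j-q^h_j=\theta\bigl(\|p_i-x\|-\|p_h-x\|\bigr)\bigl(\eta_j(p_i)-x\bigr)+\theta\|p_h-x\|\bigl(\eta_j(p_i)-\eta_j(p_h)\bigr).
\]
Since $\Omega$ has diameter $2$, this gives
\begin{equation}
\label{eq:lipschitz}
\|q^i-q^h\|\le4\theta\,\|p_i-p_h\|.
\end{equation}

Let $\Lambda:=\Lambda_1\times\dots\times\Lambda_m$. For each $(\eta,\lambda)\in E\times\Lambda$, the map
\[
\Phi_{\eta,\lambda}:\Omega^m\to\Omega^m,\qquad p\mapsto\bigl(c_1(q^1,\lambda_1),\dots,c_m(q^m,\lambda_m)\bigr)
\]
is continuous. By Brouwer's theorem it has a fixed point. At a fixed point,
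\begin{equation}
\label{eq:relint}
p_i\in\relint C_i(q^i)\qquad\text{for all }i\in[m].
\end{equation}
So (R1) holds, by~\eqref{eq:minimizer} and~\eqref{eq:bend}. In view of~\eqref{eq:lipschitz}, it only remains to make the $p_i$ distinct.

\subsection{Generic fixed points have distinct apices}
\label{sec:generic}

Let $p$ be a fixed point of $\Phi_{\eta,\lambda}$. A \emph{cluster} is a maximal set $A\subseteq[m]$ of indices for which the points $p_i$ coincide. We call their common value $y_A$, and put $B_A:=\bigcup_{i\in A}B_i$. By~\eqref{eq:bend}, all $i\in A$ have the same heights $q^i$. So the sets
\[
K_{A,j}:=\tp(y_A-q^i_j)
\]
do not depend on $i\in A$, and $K_{A,j}=[d]$ for $j\in B_A$.

We attach two numbers to a cluster. Its degrees of freedom are counted by $g_A$, the dimension of the face of $\Omega$ that has $y_A$ in its relative interior. Its incidences with the other hyperplanes are counted by
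\[
t_A:=\sum_{j\notin B_A}\bigl(|K_{A,j}|-1\bigr).
\]
The second part of the next lemma is the only place where the construction uses~\eqref{eq:spread}.

\begin{lemma}
\label{lemma:cluster}
Let $A$ be a cluster of a fixed point.
\begin{enumerate}
\item If $A=\{i\}$, then $\dim C_i(q^i)\ge g_A-t_A$.
\item If $|A|\ge2$, then $t_A\ge g_A+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), consider the directions parallel to the face of $y_A$ that are constant on $K_{A,j}$ for every $j\notin B_i$. They form a space of dimension at least $g_A-t_A$. A small move of $y_A$ in such a direction stays in $\Omega$ and changes none of the sets $\tp(y_A-q^i_j)$, $j\notin B_i$. By~\eqref{eq:minimizer}, it stays in $C_i(q^i)$.

For (2), write $y=y_A$. If $\|y\|=1$, let $L$ be the set of coordinates at which $y$ is minimal. Otherwise let $L=\emptyset$. For a fixed $k\in\tp(y)$, the equations $y(k)-y(l)=1$ with $l\in L$ are independent and hold on the face of $y$. Hence
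\begin{equation}
\label{eq:face}
g_A\le d-1-|L|.
\end{equation}

Let $z_k:=\#\{j:K_{A,j}=\{k\}\}$. All the indices counted here lie outside $B_A$. By~\eqref{eq:minimizer}, $v_i(k)\ge z_k$ for all $i\in A$ and all $k$. We claim that the inequality is strict for $k\notin L$.

Suppose instead that $v_i(k)=z_k$ with $k\notin L$, and write $f=f_{i,q^i}$. For small $s>0$ the point $y-se_k$ lies in $\Omega$, because $k\notin L$. Moreover,
\[
f(y-se_k)-f(y)=s\bigl(v_i(k)-z_k\bigr)=0.
\]
So $y-se_k\in C_i(q^i)$. By~\eqref{eq:relint}, we then also have $y+se_k\in C_i(q^i)$ for small $s>0$. But
\[
f(y+se_k)-f(y)=s\bigl(\#\{j\notin B_i:k\in K_{A,j}\}-z_k\bigr)\ge s\,|B_A\setminus B_i|>0.
\]
This contradiction proves the claim.

The vectors $v_i$ are integral, so $v_A(k)\ge z_k+1$ for $k\notin L$. Together with~\eqref{eq:spread}, this yields
\[
\sum_kz_k+d-|L|\le v_A([d])\le n-|B_A|.
\]
The number of indices $j\notin B_A$ with $|K_{A,j}|\ge2$ is $n-|B_A|-\sum_kz_k$, which is thus at least $d-|L|$. Hence $t_A\ge d-|L|\ge g_A+1$, by~\eqref{eq:face}.
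\end{proof}

We use two standard facts on the dimension of semialgebraic sets~\cite[Chapter 4, Section 1]{vdD98}. A projection does not increase dimension. If a set projects to a set of dimension at most $a$, with fibers of dimension at most $b$, then it has dimension at most $a+b$.

\begin{proposition}
\label{prop:generic}
There is a pair $(\eta,\lambda)\in E\times\Lambda$ such that, at every fixed point of $\Phi_{\eta,\lambda}$, the points $p_1,\dots,p_m$ are distinct.
\end{proposition}

\begin{proof}
The \emph{type} of a fixed point consists of its partition into clusters, the face of $\Omega$ that has each $y_A$ in its relative interior, and the sets $K_{A,j}$. There are finitely many types, and the type determines the numbers $g_A$ and $t_A$. Fix a type that occurs and has a cluster with at least two elements. Let $W$ be the semialgebraic set of triples $(p,\eta,\lambda)$ such that $p$ is a fixed point of $\Phi_{\eta,\lambda}$ of this type. We bound $\dim W$ by choosing $p$, $\eta$ and $\lambda$ in turn.

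The configuration $p$ is determined by the points $y_A$. It therefore varies in a set of dimension at most $\sum_Ag_A$.

Fix $p$. For each cluster $A$ and each $j\notin B_A$, the vector
\[
y_A-p_{o(j)}-\theta\,\|y_A-p_{o(j)}\|\,\bigl(\eta_j(y_A)-p_{o(j)}\bigr)
\]
must be constant on $K_{A,j}$. Since $y_A\ne p_{o(j)}$, this imposes $|K_{A,j}|-1$ independent affine equations on the value $\eta_j(y_A)\in H$. The points $y_A$ are distinct and there are at most $m$ of them, so by polynomial interpolation the linear map $\eta\mapsto(\eta_j(y_A))_{j,A}$ is surjective. Hence $\eta$ lies in an affine subspace of codimension $\sum_At_A$.

Fix $p$ and $\eta$. By Lemma~\ref{lemma:selection}, the equation $c_i(q^i,\lambda_i)=p_i$ has codimension $\dim C_i(q^i)$ in $\Lambda_i$. By Lemma~\ref{lemma:cluster}(1), $\lambda$ lies in a subset of $\Lambda$ of codimension at least $\sum_{|A|=1}(g_A-t_A)$.

Adding up, and using Lemma~\ref{lemma:cluster}(2), we get
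\[
\dim W\le\dim E+\dim\Lambda+\sum_{|A|\ge2}(g_A-t_A)<\dim(E\times\Lambda).
\]
The projections of these finitely many sets $W$ cannot cover $E\times\Lambda$. Any pair outside them has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holes}]
Necessity is Proposition~\ref{prop:necessity}. Conversely, let the system be spread-out and let $\varepsilon>0$. Choose $0<\theta<\min\{1/2,\varepsilon/4\}$, a pair $(\eta,\lambda)$ as in Proposition~\ref{prop:generic}, and a fixed point $p$ of $\Phi_{\eta,\lambda}$. The points $p_i$ and the heights~\eqref{eq:bend} satisfy (R1). They satisfy (R2) by~\eqref{eq:lipschitz}, since the $p_i$ are distinct. Proposition~\ref{prop:limit} now gives the regularly nested tiling.
\end{proof}

\subsection{Some consequences for flags and for products of simplices}
\label{sec:consequences}

Take $d$ generic complete flags in $\CC^n$. For $v\in\Z^d_{\ge0}$ with $v([d])=n-1$, let $\ell_v$ be the line obtained by intersecting, for all $k$, the subspace of codimension $v(k)$ in the $k$-th flag. By~\cite[Theorems 4.1 and 5.1]{ArBi07}, a set of these lines is independent if and only if the simplices $v+\Delta$ are spread-out, and the resulting matroid has rank $n$. Since independent sets extend to bases, Theorem~\ref{thm:main} gives a tiling model for the whole matroid.

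\begin{corollary}
The lines $\ell_{v_1},\dots,\ell_{v_s}$ are linearly independent if and only if $v_1+\Delta,\dots,v_s+\Delta$ are distinct tiles of a fine nested tiling of $n\Delta_{d-1}$.
\qed
\end{corollary}

Our proof of the ``if'' part uses the nested structure. We do not know whether, for $d\ge4$, the unit simplices of an arbitrary tiling by fine cells must be spread-out.

Finally, we return to the product of simplices. A \emph{dissection} of a polytope is a decomposition into full-dimensional simplices, spanned by its vertices, with disjoint interiors~\cite{dLSaTa01}. Each step of a nested tiling subdivides a Cayley polytope, and the Cayley polytope of a fine cell is a simplex. So the Cayley polytopes of a fine nested tiling of $n\Delta_{d-1}$ form a dissection of $\Delta_{n-1}\times\Delta_{d-1}$.

\begin{corollary}
Let $v_1,\dots,v_n$ be spread-out positions in $n\Delta_{d-1}$. Then $\Delta_{n-1}\times\Delta_{d-1}$ has a dissection with the following property. For each $i$, exactly one simplex contains the face $\{e_i\}\times\Delta_{d-1}$, and for each $k$ this simplex has $v_i(k)+1$ vertices in $\Delta_{n-1}\times\{e_k\}$.
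\qed
\end{corollary}

\end{document}
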